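# The critical window for minimum-weight paths in sparse random graphs with signed weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ma and Maillard proved a Cox limit for the lightest paths between two vertices of $G(n,\lambda/n)$ with signed weights, for fixed $\lambda$ strictly below a critical value $\lambda_c$. We treat $\lambda=\lambda_c$ and all sequences $\lambda_n\to\lambda_c$. At $\lambda_c$ the minimum weight acquires a $\log\log n$ correction, derivative martingales replace additive martingales, and the hopcount is non-Gaussian of order $\log^2 n$. The Cox limit persists slightly above $\lambda_c$, up to a threshold that we locate to within $O(\log^{-3}n)$. Beyond that threshold we determine the drop in the minimum weight up to constant factors.

## 1. Introduction

Let $G_n=G(n,\lambda_n/n)$ carry i.i.d. real edge weights distributed as $X$. All paths are simple. A path $p$ has weight $X(p)$ and $H(p)$ edges. Let $X_n^*$ be the minimum weight of a path from $1$ to $n$, and let $H_n^*$ be the hopcount of a minimizer. Put $L=\log n$ and $\psi(z)=\log \mathbf E e^{-zX}$.

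### Previous results

Positive weights were treated by Bhamidi, van der Hofstad and Hooghiemstra [BHH], and general nonnegative weights by Daly, Schulte and Shneer [DSS].

For signed weights, the best result I know is that of Ma and Maillard [MM]. They assume that $X$ is non-arithmetic, that $\lambda_n=\lambda>1$ is fixed, and that some $\alpha>0$ in the interior of $\{\psi<\infty\}$ satisfies
$$\lambda e^{\psi(\alpha)}=1,\qquad \psi'(\alpha)<0 .$$
They show that the weights centred at $L/\alpha$, together with the rescaled hopcounts, converge to a Cox process driven by two additive martingale limits. The hopcounts are Gaussian with mean of order $L$.

By convexity, the smallest root $\alpha$ always has $\psi'(\alpha)\le0$. This paper treats the remaining case $\psi'(\alpha)=0$ and its neighbourhood on both sides.

Related transitions are known for other optimization problems on the complete graph with exponential weights. These are the minimum mean-weight cycle [DSW] and the longest path of given average weight [D, DG, AH]. The Brunet–Derrida correction $\pi^2/(2\log^2n)$ appears there too. Aïdékon and Hu [AH] obtain, to logarithmic accuracy, a scale analogous to $N_n$ below. These papers do not treat the two-point problem.

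### New results

Throughout, $X$ is non-arithmetic and $\psi$ is finite near some $\alpha_*>0$ with $\psi'(\alpha_*)=0$. Multiplying $X$ by $\alpha_*$, we assume $\alpha_*=1$. Set
$$\lambda_c=e^{-\psi(1)}>1,\qquad \sigma^2=\psi''(1),\qquad \theta_c=\pi^2\sigma^2/2 .$$
For such $X$, the hypothesis of [MM] is exactly $1<\lambda<\lambda_c$. We assume instead that $\varepsilon_n:=\log(\lambda_n/\lambda_c)\to0$. Define
$$\ell_n=\frac{\pi\sigma}{\sqrt{2\varepsilon_n}}\quad(\ell_n=\infty\text{ if }\varepsilon_n\le0),\qquad N_n=ne^{-\ell_n}.$$

Consider the branching random walk with Poisson$(\lambda_c)$ offspring, displacements $X$ and positions $V(u)$. Put
$$W_r=\sum_{|u|=r}e^{-V(u)},\qquad Z_r=\sum_{|u|=r}V(u)e^{-V(u)} .$$
Almost surely $W_r\to0$ and $Z_r\to Z\in[0,\infty)$, and $\mathbf P(Z>0)$ equals the survival probability $\zeta$ [BK, A]. Let $\tilde Z$ be an independent copy of $Z$. It is classical that $\mathbf P(1\leftrightarrow n)\to\zeta^2$.

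Up to subsequences, every sequence with $N_n\to0$ falls in one of three regimes. In each we define constants $a_n,m_n,v_n$ and a probability law $\nu$.

**(a) $\varepsilon_nL^2\to-\infty$.** Let $\alpha_n\in(0,1)$ solve $\lambda_ne^{\psi(\alpha_n)}=1$. Put
$$a_n=\frac1{\alpha_n}\log\frac{n\sigma}{\sqrt{8|\varepsilon_n|}},\quad m_n=\frac{a_n}{|\psi'(\alpha_n)|},\quad v_n^2=\frac{\sigma^2a_n}{|\psi'(\alpha_n)|^3},\quad \nu=\mathcal N(0,1).$$

**(b) $\varepsilon_nL^2\to\theta\in(-\infty,\theta_c)$.** Let $\Psi(\theta)=\frac{\sqrt{2\theta}/\sigma}{\sin(\sqrt{2\theta}/\sigma)}$, continued analytically to $\theta\le0$. Put
$$a_n=L+\log L-\log\Psi(\theta),\quad m_n=0,\quad v_n=L^2,\quad \int e^{-th}\nu(dh)=\frac{\Psi(\theta-t)}{\Psi(\theta)} .$$
Thus $\nu$ is the law of $T$ tilted by $e^{\theta T}$, where $T$ is the hitting time of $1/\sigma$ by a three-dimensional Bessel process started at $0$.

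**(c) $\varepsilon_nL^2\to\theta_c$ and $d_n:=\ell_n-L\to\infty$.** Put
$$a_n=L+\log d_n,\quad m_n=0,\quad v_n=\frac{L^3}{\pi^2\sigma^2d_n},\quad \nu=\mathrm{Exp}(1).$$

**Theorem 1.** *In each of the three regimes, the point process*
$$\sum_{p:\,1\to n}\delta_{\left(X(p)-a_n,\ (H(p)-m_n)/v_n\right)}$$
*converges in law, vaguely on $[-\infty,\infty)\times[-\infty,\infty]$, to the Cox process with intensity*
$$\frac2{\sigma^2}\,Z\tilde Z\;e^x\,dx\,\nu(dh).$$
*Consequently, given $1\leftrightarrow n$, the pair $(X_n^*-a_n,(H_n^*-m_n)/v_n)$ converges in law to a pair of independent variables. The first has tail $\mathbf E[\exp(-2\sigma^{-2}Z\tilde Ze^x)\mid Z\tilde Z>0]$, and the second has law $\nu$.*

In particular, at $\lambda_n=\lambda_c$ we have $X_n^*=\log n+\log\log n+O_{\mathbf P}(1)$ and $H_n^*/\log^2n\Rightarrow T$.

**Theorem 2.** *Condition on $1\leftrightarrow n$.*

1. *If $N_n$ is bounded away from $0$ and $\infty$, then $X_n^*-\log n$ is tight.*
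2. *If $N_n\to\infty$, then for every $\gamma>0$ there is $C$ such that, for large $n$,*
$$\mathbf P\big(N_n/C\le \log n-X_n^*\le CN_n\big)\ge1-\gamma .$$

So $X_n^*-\log n$ tends to $+\infty$, is tight, or tends to $-\infty$, according as $L^3(\varepsilon_n-\theta_c/L^2)$ tends to $-\infty$, is bounded, or tends to $+\infty$. For $\varepsilon_n=\theta/L^2$ with $\theta>\theta_c$, the minimum is negative and of exact order $n^{1-\sqrt{\theta_c/\theta}}$. I do not identify limit laws in Theorem 2.

### Borrowed ideas and tools

Conditioning on two neighbourhoods and then applying Chen–Stein is the strategy of [MM]. Near $\lambda_c$ the untruncated first moment is dominated by atypical paths, so we confine paths to a strip. Sine functions in a strip are familiar from [BD, BBS]. The extraction of a minimal very negative subpath appears in [D, DSW, AH]. Joining many short paths into a long one appears in [DG], and our depth-first search argument is from [BKS].

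We use two published inequalities. Consider finitely many indicators $\xi_i$, each a function of a subset of a family of independent variables. Write $i\sim j$ if $i\ne j$ and the two subsets meet. Put
$$\mathfrak m=\sum_i\mathbf E\xi_i,\qquad \Delta=\sum_i\sum_{j\sim i}\mathbf E\xi_i\xi_j,\qquad \delta=\max_i\Big(\mathbf E\xi_i+\sum_{j\sim i}\mathbf E\xi_j\Big).$$
The Chen–Stein bound [AGG] and Janson's form of Suen's inequality [J] give
$$\big|\mathbf P(\text{all }\xi_i=0)-e^{-\mathfrak m}\big|\le \mathfrak m\delta+\Delta, \tag{1.1}$$
$$\mathbf P(\text{all }\xi_i=0)\le\exp\Big(-\min\Big\{\frac{\mathfrak m^2}{8\Delta},\frac{\mathfrak m}{6\delta},\frac{\mathfrak m}2\Big\}\Big). \tag{1.2}$$

Constants $c,C>0$ depend only on the law of $X$ unless stated otherwise.

## 2. A random walk in a strip

Let $\varepsilon,\mu$ be small reals. We consider mean degree $\lambda=\lambda_ce^\varepsilon$ and shifted weights $X+\mu$. The shift is zero except in Section 6.

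By Weierstrass preparation, near $z=1$,
$$\psi(z)-\psi(1)+\varepsilon-\mu z=u(z,\varepsilon,\mu)\big((z-\rho)^2+\omega^2\big).$$
Here $u$ is analytic with $u(1,0,0)=\sigma^2/2$, and $\rho,\omega^2$ are real analytic in $(\varepsilon,\mu)$. Analyticity and evaluation at $z=1$ give
$$\rho=1+O(|\varepsilon|+|\mu|),\qquad \omega^2=2(\varepsilon-\mu)/\sigma^2+O(\varepsilon^2+\mu^2). \tag{2.1}$$
Define
$$q(dx)=\lambda e^{-\rho x}\,\mathbf P(X+\mu\in dx),\qquad Qf(y)=\int f(y+x)\,q(dx),\qquad s(x)=\frac{\sin\omega x}{\omega}.$$
Thus $s(x)=x$ if $\omega=0$, and $s(x)=\sinh(\kappa x)/\kappa$ if $\omega=i\kappa$. Since $\rho\pm i\omega$ are the two roots above, counted with multiplicity, we have $Qs=s$. Let $\Lambda=\pi/\omega$ if $\omega^2>0$, and $\Lambda=\infty$ otherwise.

At $(\varepsilon,\mu)=(0,0)$, the measure $q=q_0$ is a centred probability law of variance $\sigma^2$. Fix $\eta\in(0,1/10)$ with $\psi$ finite on $[1-3\eta,1+3\eta]$. For all small $(\varepsilon,\mu)$ the following hold:

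- $|\rho-1|\le\eta$ and $|\omega|\le\eta/4$;
- $\int e^{2\eta|x|}q(dx)\le C$ and $\int e^{\pm\eta x}q(dx)\ge1+c$;
- for a fixed $c_0>0$, $q$ gives mass at least $c_0$ to each of $\pm[2c_0,1/c_0]$.

On $[0,\Lambda]$ we have $s(x)\ge\frac2\pi\min(x,\Lambda-x)$. We also have $s(x+z)=s(x)s'(z)+s'(x)s(z)$ and $|s'|\le1+|\omega||s|$. Hence
$$|s(x+z)|\le Cs(x)e^{\eta|z|/2}\qquad(1\le x\le\Lambda-1,\ z\in\mathbb R), \tag{2.2}$$
$$s(x+z)/s(x)\to1\ \text{ locally uniformly in }z,\quad\text{if }\omega\to0\text{ and }s(x)\to\infty. \tag{2.3}$$

Write $Q_a[\cdot]$ for integration over trajectories $S_0=a,S_1,\dots,S_k$ with increments weighted by $q^{\otimes k}$. For a stopping time, we sum over its finite values. The Markov property holds although $q$ need not have mass one. Let $\tau$ be the exit time from $[0,A]$, and let
$$G_A(a,\cdot)=\sum_{k\ge0}Q_a[S_k\in\cdot\,,\ \tau>k].$$

**Lemma 3.** *There is $K$ such that for all small $(\varepsilon,\mu)$, all $1\le A\le\Lambda-3K$ and all $a,b\in[0,A]$,*
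$$G_A(a,[b-1,b+1])\le \frac{C}{s(A)}\min\big\{s(1+a)s(1+A-b),\ s(1+b)s(1+A-a)\big\}, \tag{2.4}$$
$$Q_a[e^{2\eta(S_\tau-A)};S_\tau>A]\le C\frac{s(1+a)}{s(A)},\qquad Q_a[e^{2\eta|S_\tau|};S_\tau<0]\le C\frac{s(1+A-a)}{s(A)}. \tag{2.5}$$
*Moreover, $s(a)=Q_a[s(S_\tau)]$.*

*Proof.* Let $E(x)=e^{-\eta x}+e^{-\eta(\Lambda-x)}$ and $F=s-E$. Terms involving $\Lambda$ are absent if $\Lambda=\infty$. On $[4,\Lambda-4]$ we have $cs\le F\le s$. On all of $\mathbb R$,
$$QF\le F-cE,\qquad F_-(x)\le C\big(e^{-2\eta x}+e^{-2\eta(\Lambda-x)}\big).$$
For large $K$ it follows that $QF_+=QF+QF_-\le F_+$ on $[K,\Lambda-K]$. The same holds for the reflection of $q$. Therefore
$$f_0(x)=F_+(K+x),\qquad f_1(x)=F_+(K+A-x)$$
satisfy $Qf_i\le f_i$ on $[0,A]$.

Take $x\in[-K/2,A+K/2]$, and put $y=K+x$ and $z=K+A-x$. The addition formula gives
$$(f_0'f_1-f_0f_1')(x)=s(y+z)+O\big(E(y)s(z)+E(z)s(y)\big).$$
By (2.2), $e^{-\eta y}s(z)\le Ce^{-\eta K/4}s(y+z)$. Since $\Lambda-y\ge z+K$, also $e^{-\eta(\Lambda-y)}s(z)\le Ce^{-\eta K}$. The same bounds hold with $y$ and $z$ exchanged. Fix $K\ge 2+2/c_0$ so large that the error is at most $s(y+z)/2$. Then
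$$(f_0/f_1)'\ge c\,s(A)/f_1^2\quad\text{on }[-K/2,A+K/2].$$

Put $D=f_1(b)f_0-f_0(b)f_1$. For $|x-b|\le K/2$, the last bound and (2.2) show that $D(x)$ has the sign of $x-b$ and that $|D(x)|\ge c\,s(A)|x-b|$. Hence $QD_\pm(x)\ge c\,s(A)$ when $|x-b|\le c_0$. The function
$$f=\min\{f_1(b)f_0,\ f_0(b)f_1\}=f_1(b)f_0-D_+=f_0(b)f_1-D_-$$
is nonnegative, and on $[0,A]$ it satisfies
$$Qf\le f-c\,s(A)\mathbf 1_{[b-c_0,b+c_0]}.$$
Iteration gives $G_A(a,[b-c_0,b+c_0])\le Cf(a)/s(A)$. On $[0,A]$ we have $f_0(x)\asymp s(1+x)$ and $f_1(x)\asymp s(1+A-x)$. Covering by boundedly many short intervals proves (2.4).

The first quantity in (2.5) is at most $C\int G_A(a,db)e^{-2\eta(A-b)}$, so (2.4) and (2.2) bound it. The second is symmetric. Finally, $G_A(a,[0,A])<\infty$ implies $Q_a[\tau>k]\to0$, which justifies optional stopping for $s$. ∎

For a trajectory $S_0,\dots,S_k$ in $[0,A]$, define
$$\Phi_0=\sum_ie^{-S_i/2},\qquad \Phi_1=\sum_ie^{-(A-S_i)/2},\qquad \Phi=\sum_{i\le j}e^{-(A-S_i+S_j)/2}.$$
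These measure visits to the bottom, visits to the top, and descents from top to bottom. Let
$$\mathcal M_{a,b}[\,\cdot\,]=\sum_kQ_a[\,\cdot\,;\ \tau>k,\ |S_k-b|\le1].$$
Split the trajectory at the indices being summed and apply (2.4) to each piece. With $\beta=s(1+a)s(1+A-b)$, this gives
$$\begin{aligned}
\mathcal M_{a,b}[\Phi]&\le\frac{C\beta}{s(A)^3},&\quad \mathcal M_{a,b}[\Phi_0]&\le \frac{Cs(1+A-a)s(1+A-b)}{s(A)^2},\\
\mathcal M_{a,b}[k]&\le\frac{C\Lambda^3\beta}{s(A)^2},&\quad \mathcal M_{a,b}[\Phi_1]&\le \frac{Cs(1+a)s(1+b)}{s(A)^2}.
\end{aligned} \tag{2.6}$$
For example, in the first bound the three Green factors give $C\beta s(A)^{-3}$ times
$$\sum_{y,z}s(1+A-y)^2e^{-(A-y)/2}\,s(1+z)^2e^{-z/2}\le C,$$
where $y,z$ range over the integers in $[0,A]$.

**Lemma 4.** *There are functions $h_1,h_2$ with $h_i(x)\sim x$ as $x\to\infty$ and the following property. Let $\mu=0$, $\varepsilon\to0$, $0<A<\Lambda$ and $s(A)\to\infty$. Then for fixed $a,b\ge0$ and $g\in C_c(\mathbb R)$,*
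$$s(A)\sum_kQ_a\big[g(S_k+b-A);\ 0\le S_j\le S_k+b\ \ \forall j\le k\big]\to\frac2{\sigma^2}h_1(a)h_2(b)\int g .$$

*Proof.* Note that $A\to\infty$ and $\Lambda-A\to\infty$. Also $q\to q_0$ in total variation weighted by $e^{2\eta|x|}$. In a strip of fixed width, survival masses decay geometrically, uniformly for small $\varepsilon$. So the Green and exit measures of such a strip converge in the same sense, uniformly in the starting point. Write $\mathbf E_a$ for expectation under the $q_0$-walk.

Let $g$ vanish outside $[-x_0,x_0]$. Fix $R>b+x_0$, and let $\tau$ now be the exit time from $[0,A-R]$.

*Step 1: reaching the top.* We use $s(a)=Q_a[s(S_\tau)]$. Consider trajectories that exceed a fixed level $M$ and later exit at the bottom. By two applications of (2.5), with (2.2) and (2.3), their contribution is asymptotically at most $C(1+a)/M$ in absolute value. Hence the bottom contribution tends to $\mathbf E_aS_{\tau_0}$, where $\tau_0$ is the entrance time to $(-\infty,0)$. This limit is bounded in $a$, by (2.5) at $\varepsilon=0$.

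By (2.3) and (2.5), the top contribution is $s(A)Q_a[S_\tau>A-R]+o(1)$. Therefore
$$s(A)\,Q_a[S_\tau>A-R]\to h_1(a):=a-\mathbf E_aS_{\tau_0}. \tag{2.7}$$

*Step 2: starting near the top.* Let $\Gamma_A(z)$ be the sum in the lemma with starting point $A-z$. Contributing trajectories stay in $[0,A+x_0]$, so $\Gamma_A(z)=0$ for $z<-x_0$. By (2.4), $|\Gamma_A|$ is asymptotically bounded on $[-x_0,R]$ by a constant depending only on $b$ and $g$.

By (2.5) and (2.4), trajectories that go below $A-M$ contribute asymptotically $O_{b,g,R}(1/M)$. Thus, uniformly on $[-x_0,R]$,
$$\Gamma_A(z)\to\Gamma(z):=\sum_k\mathbf E_0\big[g(S_k+b-z);\ \max_{j\le k}S_j-S_k\le b\big].$$

Let $U^+$ and $U^-$ be the renewal measures of the strict ascending and the weak descending ladder heights, taken in absolute value. Let $m^\pm$ be the mean ladder heights. We use these classical facts [F, Chapters XI, XII, XVIII]:

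- the ladder heights are non-arithmetic, and $m^+m^-=\sigma^2/2$;
- $U^+$ is the occupation measure of the strict record values;
- by duality, $U^-$ is the occupation measure of $-S$ before $S$ first becomes positive.

Split the walk at the first time of its maximum and apply the renewal theorem. This gives
$$\Gamma(z)=\int U^+(dm)\int_{[0,b]}U^-(dy)\,g(m-y+b-z)\ \xrightarrow[z\to\infty]{}\ \frac{U^-([0,b])}{m^+}\int g .$$
Put $h_2(b)=m^-U^-([0,b])\sim b$. The limit is then $2\sigma^{-2}h_2(b)\int g$.

*Step 3: combining.* Since $R>b+x_0$, every contributing trajectory from $a$ leaves $[0,A-R]$ at the top. Its upper constraint is automatic before that time. So the sum equals $Q_a[\Gamma_A(A-S_\tau);S_\tau>A-R]$. By (2.5), the event $S_\tau>A-R/2$ has mass asymptotically at most $C(1+a)e^{-\eta R}/s(A)$. Apply (2.7) and Step 2, and then let $R\to\infty$. ∎

## 3. Counting paths

The *heights* of a path started from $a$ are $a$ plus the partial sums of its shifted weights. Fix distinct vertices $u,v$ and a set $\mathcal A$ of weight sequences of length $k\ge1$. Then
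$$\mathbf E\,\#\{\text{paths }u\to v\text{ with weights in }\mathcal A\}\le n^{-1}Q_0[e^{\rho S_k};\mathcal A]. \tag{3.1}$$
Each unspecified endpoint multiplies the bound by $n$. If $t$ vertices are forbidden and $k(k+t)=o(n)$, the bound is an asymptotic equality.

For $A$ as in Lemma 3, put
$$I=\frac{e^{\rho A}}{n\,s(A)},\qquad w(x)=s(1+x)e^{-\rho x}\le Ce^{-x/2}.$$

**Lemma 5.** *Condition on the presence and the weights of a path $p$ with heights in $[0,A]$. Consider paths $p'=e_0g_1e_1\cdots g_me_m$ from $u$ to $v$ such that:*

- *each $g_i$ is a subpath of $p$, run in either direction, possibly a single vertex;*
- *each $e_i$ is nonempty and uses no edge of $p$;*
- *the heights of $p'$ started from $a$ stay in $[0,A]$ and end within $1$ of $b\in[0,A]$.*

*Their expected number is at most*
$$CI\,w(a)\,w(A-b)\,\big(CI\Phi(p)\big)^m .$$
*If $m\ge1$, the endpoints are unspecified, and $e_0,e_m$ may be empty, the bound holds with an extra factor $n^2$.*

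*Proof.* Fix $g_1,\dots,g_m$ and write their weights as $t_i-A$, where $t_i\ge0$. The $e_i$ then have prescribed endpoints and total weight at most $b+1-a+\sum_i(A-t_i)$.

Since $p'$ stays in the strip, $e_{i-1}$ ends at height at least $A-t_i$, and $e_i$ starts at height at most $t_i$. By the first bound in (2.4), and by (2.2), the total $Q$-mass of the $e_i$ is at most
$$s(1+a)\,s(1+A-b)\Big(\frac C{s(A)}\Big)^{m+1}\prod_{i=1}^m(1+t_i)e^{\eta t_i}.$$
The edges of the $e_i$ are distinct and independent of $p$. So by (3.1) the expected count is at most
$$CI\,w(a)w(A-b)\prod_{i=1}^m CI(1+t_i)e^{-(\rho-\eta)t_i}.$$
Each factor of the product is at most $CIe^{-t_i/2}$. The sum of $e^{-t_i/2}$ over all oriented subpaths $g_i$ is at most $2\Phi(p)$. This proves the first assertion.

An unspecified endpoint removes one factor $1/n$. An empty $e_0$ or $e_m$ is counted by the term $k=0$ of $G_A$. ∎

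Let $P,P'$ be disjoint vertex sets. Fix numbers $a_u,b_v\in[0,A]$ for $u\in P$, $v\in P'$, and a tolerance $R_0$. A *crossing* is a path from some $u\in P$ to some $v\in P'$, with interior outside $P\cup P'$, whose heights started from $a_u$ stay in $[0,A]$ and end within $R_0$ of $A-b_v$. Put $w_P=\sum_uw(a_u)$ and $w_{P'}=\sum_vw(b_v)$.

**Corollary 6.** *Given a crossing $p$ and its weights, the expected number of other crossings that meet $p$ is at most*
$$C_{R_0}I\Big[w_P\Phi_1+w_{P'}\Phi_0+\Phi_0\Phi_1+(w_P+\Phi_0)(w_{P'}+\Phi_1)\sum_{m\ge1}(CI\Phi)^m\Big], \tag{3.2}$$
*where the functionals are evaluated at $p$.*

*Proof.* Decompose another crossing $p'$ along the components of $p\cap p'$. Remove its common prefix and common suffix with $p$, if there are any. What remains has the form in Lemma 5.

It starts either at a new vertex $u'\in P$ at height $a_{u'}$, or at the $i$-th vertex of $p$ at height $S_i$. The sums of $w$ over these two kinds of choices are at most $w_P$ and $C\Phi_0$.

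It ends either at a new vertex of $P'$, or at the $j$-th vertex of $p$ at a height within $2R_0$ of $S_j$. The corresponding sums are at most $C_{R_0}w_{P'}$ and $C_{R_0}\Phi_1$.

The case of two new endpoints with $m=0$ does not occur, since then $p'$ misses $p$. ∎

## 4. Proof of Theorem 1

Here $\mu=0$. Write $I_n(\varepsilon)=e^{\rho a_n}/(n\,s(a_n))$, with $\rho$ and $s$ computed at the parameter $\varepsilon$.

**Lemma 7.** *Fix $t\in\mathbb R$ in regime (a), or $t\ge0$ in regimes (b) and (c). At the parameter $\varepsilon=\varepsilon_n-t/v_n$ we have $a_n<\Lambda$ eventually, $s(a_n)\to\infty$, and*
$$e^{tm_n/v_n}\,I_n(\varepsilon_n-t/v_n)\to\int e^{-th}\,\nu(dh).$$
*In particular $I_n(\varepsilon_n)\to1$. Also $v_n\to\infty$ and $m_n+v_n=O(L^3)$.*

*Proof.* In (b), formula (2.1) gives $e^{\rho a_n}/n\sim L/\Psi(\theta)$ and $s(a_n)\sim L/\Psi(\theta-t)$.

In (c), it gives $e^{\rho a_n}/n\sim d_n$ and $\Lambda=\ell_n+td_n+o(d_n)$. Hence $s(a_n)\sim\Lambda-a_n\sim(1+t)d_n$.

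In (a), write $\omega=i\kappa$. Then $\kappa\sim\sqrt{2|\varepsilon_n|}/\sigma$, $a_n\sim L$ and $\kappa L\to\infty$. Also $v_n\asymp(L/\kappa^3)^{1/2}$, so $1/v_n=o(|\varepsilon_n|)$. Let $\alpha(\varepsilon)=\rho-\kappa$ be the smaller root. Then $I_n(\varepsilon)\sim2\kappa e^{\alpha(\varepsilon)a_n}/n$, which tends to $1$ at $\varepsilon_n$.

Differentiating $\psi(\alpha(\varepsilon))=\psi(1)-\varepsilon$ gives $\alpha'=1/|\psi'|$, $\alpha''=\psi''/|\psi'|^3$ and $\alpha'''=O(\kappa^{-5})$. Therefore
$$a_n\big(\alpha(\varepsilon_n-t/v_n)-\alpha_n\big)=-\frac{tm_n}{v_n}+\frac{t^2}2+o(1)+O\big((\kappa L)^{-1/2}\big).\qquad∎$$

**Lemma 8.** *For fixed distinct vertices $u,v$ and $R\ge0$:*

1. $\limsup_n\mathbf P(\text{some path from }u\text{ has weight}<-R)\le Ce^{-R}$.
2. $\lim_{x\to-\infty}\limsup_n\mathbf P(\text{some path }u\to v\text{ has weight}\le a_n+x)=0$.

*Proof.* Take $A=a_n$. Among all paths in $G_n$ of weight $<-A$, one with fewest edges has partial sums in $[-A,0]$ before its last step. By (3.1) and (2.5), the expected number of such paths is at most
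$$Cne^{-\rho A}/s(A)=O(s(A)^{-2})\to0.$$
So with high probability no path has weight $<-A$.

On that event, take a path from $u$ of weight $<-R$. Its heights started from $R$ must first leave $[0,A]$ at the bottom. The expected number of such initial pieces is at most $Ce^{-\rho R}s(1+A-R)/s(A)\to Ce^{-R}$. This proves (1).

For (2), suppose no path from $u$ or $v$ has weight $<-R$. Then a path $u\to v$ of weight at most $a_n+x$ has heights, started from $R$, in $[0,a_n+x+2R]$. By (3.1), (2.4) and (2.3), the expected number of these is at most $C(1+R)e^{x+R}+o(1)$. Let $x\to-\infty$ and then $R\to\infty$. ∎

Let $f:\mathbb R\times[-\infty,\infty]\to[0,1]$ be continuous and vanish for $|x|>x_0$. Mark each path $p$ from $1$ to $n$ independently with probability $f(X(p)-a_n,(H(p)-m_n)/v_n)$. We will prove that
$$\mathbf P(\text{no marked path})\to\mathbf E\,e^{-c_fZ\tilde Z},\qquad c_f=\frac2{\sigma^2}\int f(x,h)\,e^x\,dx\,\nu(dh). \tag{4.1}$$
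This is convergence of Laplace functionals on $\mathbb R\times[-\infty,\infty]$. Lemma 8(2) extends the convergence to $x=-\infty$. The statement about the minimizer then follows, because $\mathbf P(1\leftrightarrow n)\to\mathbf P(Z\tilde Z>0)$ and the limit has a unique lowest atom on $\{Z\tilde Z>0\}$. In the rest of this section constants may depend on $x_0$.

**Step 1: the neighbourhoods.** Fix $r$, and reveal all edges at vertices within distance $r-1$ of $\{1,n\}$. With high probability they form two disjoint trees. As weighted rooted trees, these converge in total variation to the first $r$ generations of two independent copies of the branching random walk.

We may therefore fix two such trees, let $n\to\infty$, and integrate afterwards. Let $P,P'$ be their vertices at depth $r$. Since $W_r\to0$ and $r$ will tend to infinity, we may assume $V\ge0$ on $P\cup P'$.

A *connector* is a path of unrevealed edges between two vertices of $P\cup P'$ whose interior avoids the trees. The unrevealed edges form a subgraph of a fresh copy of $G_n$. So by Lemma 8(2), every connector has weight at least $a_n-O_{\mathbf P}(1)$. With high probability, then, each marked path contains exactly one connector, which runs from some $u\in P$ to some $v\in P'$.

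Start the heights $S_0,\dots,S_k$ of such a connector from $V(u)$. The whole path has weight $S_k+V(v)$ and $k+2r$ edges. Call the connector *regular* if
$$0\le S_j\le S_k+V(v)\qquad\text{for all }j\le k.$$
Apply Lemma 8(1) at each $u\in P\cup P'$ with $R=V(u)$. All connectors from $P$ to $P'$ are then regular, except with probability $C(W_r+\tilde W_r)+o(1)$.

**Step 2: the first moment.** Fix $u,v$ and put $a=V(u)$, $b=V(v)$. For regular connectors, the right side of (3.1), summed over $k$, defines a measure $\Pi_n$ in the variables $x=S_k+b-a_n$ and $h=(k-m_n)/v_n$.

Weighting a path by $e^{-tk/v_n}$ amounts to replacing $\varepsilon_n$ by $\varepsilon_n-t/v_n$. So for nonnegative $g\in C_c(\mathbb R)$, Lemmas 4 and 7 give
$$\int g(x)e^{-th}\,d\Pi_n\to\frac2{\sigma^2}h_1(a)e^{-a}\,h_2(b)e^{-b}\int g(x)e^x\,dx\int e^{-th}\nu(dh).$$
By the continuity theorem for Laplace transforms, $\Pi_n$ converges weakly, on bounded ranges of $x$, to the corresponding product measure.

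In particular, lengths $k>L^4$ contribute $o(1)$, and so does $k=1$. For $2\le k\le L^4$, (3.1) is an asymptotic equality. Hence the expected number of marked regular connectors tends to
$$\mathfrak m_r=c_f\sum_{u\in P}h_1(V(u))e^{-V(u)}\sum_{v\in P'}h_2(V(v))e^{-V(v)} .$$

**Step 3: Poisson approximation.** A marked regular connector is a crossing with $A=a_n+x_0$, $a_u=V(u)$, $b_v=V(v)$ and $R_0=2x_0$. Here $I\to e^{x_0}$, $w_P\to Z_r+W_r$ and $w_{P'}\to\tilde Z_r+\tilde W_r$. Put $D_r=1+Z_r+W_r+\tilde Z_r+\tilde W_r$.

By (3.1), (2.6) and (2.3), the expected sum of $\Phi+\Phi_0+\Phi_1$ over all crossings is at most $C(W_r+\tilde W_r)D_r+o(1)$. Fix a small $\gamma>0$. Keep only the marked regular connectors with
$$2\le k\le L^4,\qquad \Phi+\Phi_0+\Phi_1\le\gamma .$$
The expected number discarded is at most $C\gamma^{-1}(W_r+\tilde W_r)D_r+o(1)$.

Whether a potential connector is kept depends only on its own edges and its own mark, so (1.1) applies. Among the potential connectors with given endpoints and length, a fraction $O(L^8/n)$ has an interior vertex on a given connector. Hence $\delta\to0$. By (3.2), $\Delta\le C\gamma D_r^4+o(1)$. Altogether,
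$$\limsup_n\big|\mathbf P(\text{no marked path}\mid\text{trees})-e^{-\mathfrak m_r}\big|\le C\gamma^{-1}(W_r+\tilde W_r)D_r+C\gamma D_r^4 .$$

As $r\to\infty$, we have $W_r+\tilde W_r\to0$ almost surely. This forces $\min_{P\cup P'}V\to\infty$, so $\mathfrak m_r\to c_fZ\tilde Z$. Also $D_r\to1+Z+\tilde Z$. Integrate, using that the left side is at most $1$. Letting $r\to\infty$ and then $\gamma\to0$ proves (4.1). ∎

## 5. The lower bound in Theorem 2, and part 1

Assume $\liminf N_n>0$, and take $(\varepsilon,\mu)=(\varepsilon_n,0)$. By (2.1), $\Lambda=\ell_n+o(1)$ and $\rho\Lambda=\Lambda+o(1)$. We prove that
$$X_n^*\ge L-O_{\mathbf P}(N_n). \tag{5.1}$$

Let $M$ and $D\ge2M+3K$ be constants, and put $y=\Lambda-D$. A *block* is a path of weight $<-M$ whose partial sums stay in $[-M,y]$ before the last step. For large $n$ we have $s(1+y)/s(y+M)\le C$. So (3.1) and (2.5) give
$$\mathbf E\sum_{\text{blocks }p\text{ from a given vertex}}e^{-X(p)/2}\le Ce^{-M/4}.$$
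Fix $M$ so that this is at most $1/2$.

A *chain* is a path that is a concatenation of zero or more blocks. The bound (3.1) is multiplicative under concatenation. So the same expectation taken over chains is at most $2$.

Call a path *low* if none of its subpaths has weight $>y$. A low path is a chain followed by a remainder with partial sums in $[-M,y]$. This has three consequences.

*First*, by Markov's inequality, all low paths from $1$ or $n$ have weight at least $-D$, except with probability $Ce^{-D/2}$.

*Second*, by (3.1) and (2.4), the expected number of low paths from $1$ to $n$ is at most $Ce^{\rho y}/n\le Ce^{-D}/N_n$.

*Third*, call a path a *drop* if it has weight $<-y$ and its partial sums stay in $[-y,0]$ before the last step. Let
$$\Sigma=\sum_{p'}e^{-(X(p')+y)/2},$$
where $p'$ ranges over all paths of $G_n$ consisting of a drop followed by a chain. By (3.1) and (2.5), $\mathbf E\Sigma\le Cne^{-\rho y}\le Ce^DN_n$.

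Suppose $p$ is low and $X(p)<-y$. From a vertex where its partial sums are maximal, $p$ continues as such a path $p'$ followed by a remainder. Hence
$$X(p)+y\ge X(p')+y-M\ge-(M+2)\,e^{-(X(p')+y)/2}. \tag{5.2}$$

Now take any path $p$ from $1$ to $n$. Repeatedly cut out an earliest-ending subpath of weight $>y$. This gives $p=p_0r_1p_1\cdots r_mp_m$, where $X(r_i)>y$ and each $p_i$ is low. Outside an event of probability $O(e^{-D/2})$, we have $m\ge1$ and $X(p_0),X(p_m)\ge-D$. The $p_i$ are edge-disjoint, so they give distinct paths $p'$ in (5.2). Thus
$$X(p)\ge y-2D+\sum_{0<i<m}(X(p_i)+y)\ge y-2D-(M+2)\Sigma .$$
Since $y=L-\log N_n-D+o(1)$ and $D$ is arbitrary, (5.1) follows.

For part 1 it remains to bound $X_n^*-L$ from above. Suppose this fails. Then along a subsequence there are $t_n\to\infty$, with $t_n\le\sqrt L$, such that $\mathbf P(L+t_n<X_n^*<\infty)$ stays bounded away from $0$.

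Choose $\lambda_n'$ whose value of $\ell_n$ is $L+t_n$. Then $\lambda_n'\le\lambda_n$ for large $n$. Theorem 1(c) and monotone coupling give $\liminf\mathbf P(X_n^*\le L+t_n)\ge\zeta^2$. This contradicts $\mathbf P(X_n^*<\infty)\to\zeta^2$. ∎

## 6. The upper bound in Theorem 2(2)

Assume $N_n\to\infty$. We will find of order $N_n$ disjoint paths of weight about $-\ell_n$, called valleys. We join them by paths of weight about $\ell_n$, called links, so that each link and valley together have weight at most $-1$.

Let $B$ be a large integer, and let $\Theta=\Theta(B)>0$ be chosen below. Use the parameters $\varepsilon=\varepsilon_n$ and $\mu=\Theta/\ell_n^3$, so heights are now computed from $X+\mu$. The constants $c,C$ do not depend on $B$ or $\Theta$, and $n$ is taken large last. By (2.1),
$$\Lambda=\ell_n+\frac{\Theta}{\pi^2\sigma^2}+o(1),\qquad \rho\Lambda=\Lambda+o(1).$$
Put
$$A=\Lambda-B,\quad A'=\Lambda-2B,\quad I=\frac{e^{\rho A}}{n\,s(A)},\quad J=\lceil1/I\rceil,\quad J'=\lfloor BJ/8\rfloor .$$
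Then $s(A)\to B$ and $s(A')\to2B$. The ratio $J/N_n$ tends to a positive constant, and $J\Lambda^8=o(n)$. So deleting $O(J\Lambda^4)$ vertices does not affect (3.1) asymptotically for paths of length at most $\Lambda^4$.

### Links and valleys

Apply $s(1)=Q_1[s(S_\tau)]$ in the strip $[0,A-R]$. Since $s\le0$ on $[-\Lambda,0]$, (2.5) bounds the contribution of bottom exits from above by $o(1)$. By (2.2) and (2.5), exits above $A$ contribute at most $Ce^{-\eta R}$. For a large constant $R$, now fixed, it follows that
$$Q_1[A-R<S_\tau\le A]\ge c/B .$$
Together with (2.4), this shows that the trajectories in $[0,A]$ from $1$ to $[A-R,A]$ have total $Q$-mass of order $1/B$. By reflection, so do the trajectories in $[0,A']$ from $A'-1$ to $[0,R]$.

A **link** is a path whose heights form a trajectory of the first kind and satisfy
$$\Phi\le C_1/B^2,\qquad \Phi_0+\Phi_1\le C_1,\qquad \Lambda^3/(C_1B)\le\text{length}\le\Lambda^4 .$$

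A **valley** is a path whose heights form a trajectory of the second kind and satisfy $\Phi\le C_1$ (computed in $[0,A']$) and $2B\le\text{length}\le\Lambda^4$. We also require that the absolute shifted weights of its first $B$ and last $B$ edges sum to at most $B_1$.

We claim that for a large constant $C_1$ and a large $B_1=B_1(B)$, both masses remain of order $1/B$. We bound the mass removed by each restriction.

- By (2.6) and Markov's inequality, the restrictions on $\Phi,\Phi_0,\Phi_1$ and the upper bounds on length remove mass at most $C/(C_1B)+o(1)$.
- For short links, put $t=C_1B/\Lambda^3$ and use $\mathbf 1_{k\le1/t}\le e^{1-tk}$. The factor $e^{-tk}$ replaces $\varepsilon$ by $\varepsilon-t$. The resulting change in $\rho$ costs a factor $e^{O(t\Lambda)}\to1$. At the new parameter, $s(A)\to B+C_1B/(\pi^2\sigma^2)$. So by (2.4) the removed mass is at most $C/(C_1B)$.
- Trajectories of the second kind with fewer than $2B$ steps have mass $o(1)$.
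- By (2.4) and (2.2), the condition on the first and last $B$ edges removes mass at most
$$\frac CB\int e^{\eta\sum|x_i|}\,\mathbf 1\Big\{\sum_{i\le B}|x_i|>B_1/2\Big\}\,q^{\otimes B}(dx).$$
The integral tends to $0$ as $B_1\to\infty$, uniformly for small $(\varepsilon,\mu)$.

This proves the claim.

Call the first $B$ vertices of a valley its *entrances* and the last $B$ its *exits*. In the original weights, the part of a valley between an entrance and an exit has weight at most $-A'+R+1+B_1$. A link has original weight at most
$$A-\mu\Lambda^3/(C_1B)\le A-\Theta/(C_1B).$$
Choose $\Theta=C_1B(B+B_1+R+2)$. Then
$$\text{a link and an entrance-to-exit part of a valley together have weight at most }-1. \tag{6.1}$$

### The endpoints

Fix $\gamma>0$. Run a breadth-first search from $1$, avoiding $n$, and then one from $n$, avoiding the first tree. Use only edges of weight at most a large constant. Stop each search when its queue contains $J'$ vertices.

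While $o(n)$ vertices have been found, each search dominates a supercritical Galton–Watson exploration whose survival probability is as close to $\zeta$ as we wish. By the law of large numbers there is $c_\gamma>0$ such that, with probability at least $\zeta^2-\gamma$, both searches succeed and each queue has size at least $c_\gamma t$ after $t$ steps. On this event the searches use $O_\gamma(J')$ vertices. The number of processed vertices grows geometrically from one generation to the next, so the depth is $O_\gamma(\log J')$.

Condition on such an outcome. Let $U,\tilde U$ be the two queues, and let $\mathcal V$ be the set of vertices outside the two trees. The vertices of $U$ and $\tilde U$ are joined to $1$ and $n$ respectively by paths of weight at most $O_\gamma(\log J')$. All edges inside $\mathcal V$, and between $\mathcal V$ and $U\cup\tilde U$, are unrevealed. From now on, valleys and interiors of links must lie in $\mathcal V$.

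### There are many tuples of disjoint valleys

Let $Y$ be the number of valleys. By (3.1),
$$\mathbf EY\asymp ne^{-A'}/B\asymp Je^B/B^2 .$$
Put $I'=e^{\rho A'}/(n\,s(A'))$, which tends to $0$. By Lemma 5, given one valley, the expected number of valleys meeting it is at most
$$Cn^2I'\,w(A')^2\sum_{m\ge1}(CI')^m\le C,$$
because $n\,w(A')\le C/I'$. So the expected number of intersecting ordered pairs of valleys is at most $C\,\mathbf EY$. This also bounds $\operatorname{Var}Y$, and hence $Y\ge\frac34\mathbf EY$ with high probability.

Call a valley *crowded* if it meets more than $\mathbf EY/(4J)$ valleys. By Markov's inequality, at most $\mathbf EY/4$ valleys are crowded, except with probability $CJ/\mathbf EY\le CB^2e^{-B}$. Choose uncrowded valleys one at a time. With probability at least $1-CB^2e^{-B}-o(1)$, this shows that
$$\text{there are at least }(\mathbf EY/4)^J\text{ ordered }J\text{-tuples of disjoint valleys.} \tag{6.2}$$

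### Large sets are linked

Fix disjoint sets $P,P'\subset\mathcal V\cup U\cup\tilde U$ of size $J'$, and a forbidden set of $O(J\Lambda^4)$ vertices containing them. Consider the links from $P$ to $P'$ whose interiors avoid the forbidden set. We apply (1.2) to them.

By (3.1), $\mathfrak m\ge cJ'^2I\ge cB^2J$. Links are crossings with $a_u=1$, $b_v=0$ and $R_0=R$. So (3.2) gives
$$\Delta\le\mathfrak m\cdot CI\big(J'+J'^2I/B^2\big)\le CB\,\mathfrak m .$$
As in Section 4, $\delta\le C\mathfrak m\Lambda^8/n$. Since $J\Lambda^8=o(n)$, we obtain
$$\mathbf P(\text{no such link})\le e^{-cBJ}. \tag{6.3}$$

An *obstruction* consists of the following data.

1. An ordered $J$-tuple of disjoint valleys.
2. A family of links whose interiors are disjoint from each other and from these valleys. They run from exits to entrances, with at most one entering each valley. One further link, from $U$ to an entrance, is allowed.
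3. A set $P$ that is either $U$ or the set of exits of at least $J/8$ of the valleys, and a set $P'$ that is either $\tilde U$ or the set of entrances of at least $J/8$ of them.

We require that no link from $P$ to $P'$ has its interior disjoint from the paths in items 1 and 2.

This requirement concerns edges disjoint from those in items 1 and 2, so (6.3) applies independently of them. The expected number of links between two given vertices is at most $CI$. So the expected number of obstructions is at most
$$(\mathbf EY)^J\,(1+CB^2JI)^J\,(1+CB^2J^2I)\,(2^J+1)^2\,e^{-cBJ}.$$
Since $JI\le2$, this is $o\big((\mathbf EY/4)^J\big)$ when $B$ is large. Compare with (6.2) using Markov's inequality. With probability at least $1-CB^2e^{-B}-o(1)$, some tuple of disjoint valleys belongs to no obstruction. Fix such a tuple.

### Building the path

Run a depth-first search on these valleys. From the valley on top of the stack, look for a link from one of its exits to an entrance of an unvisited valley. Its interior must avoid all $J$ valleys and all links chosen earlier. If there is one, choose it and push the new valley. Otherwise pop the top valley and call it finished. When the stack is empty, push any unvisited valley.

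Each step decreases the number of unvisited valleys minus the number of finished valleys by one. Stop when the two numbers are equal. No available link runs from a finished valley to an unvisited one. Since there is no obstruction, both numbers are below $J/8$. So the stack contains more than $3J/4$ valleys, consecutively joined by links.

Use the absence of obstructions twice more. First choose a link from $U$ to one of the first $\lceil J/8\rceil$ valleys of the stack. Then choose a link from one of the last $\lceil J/8\rceil$ valleys to $\tilde U$. The interior of each avoids everything chosen before it.

This gives a simple path from $1$ to $n$ through at least $J/3$ valleys. By (6.1),
$$X_n^*\le A-J/3+O_\gamma(\log J')\le L-J/4$$
for large $n$, since $A=L-\log N_n+O(1)$.

The construction succeeds with probability at least $\zeta^2-\gamma-CB^2e^{-B}-o(1)$, and $J/N_n$ tends to a positive constant. Take $\gamma$ small and $B$ large, and recall that $\mathbf P(1\leftrightarrow n)\to\zeta^2$. Together with (5.1), this proves Theorem 2(2). ∎
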